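# Spectral statistics of Spearman's rank correlation matrix for arbitrary dimension ratios and rough test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be Spearman's rank correlation matrix of $n$ observations on $p$ independent variables. A CLT for its linear spectral statistics is known for polynomial and analytic test functions when $p/n\to c\in(0,\infty)$. We prove it whenever $\min(n,p)\to\infty$, for every test function with a derivative in some $L^r$, $r>1$, and more generally under a logarithmic energy condition. Ties and general bounded scores are allowed. The centering is explicit, and after an affine change of variable the limit does not depend on $p/n$. The statement fails for $r=1$. It also fails for some continuous function with finite limiting variance.

## 1. Introduction

### 1.1. Matrix model

Put $N=n-1$ and fix $K$. For $i\le p$, let $(a_{i1},\dots,a_{in})$ be deterministic scores with
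$$\sum_j a_{ij}=0,\qquad \sum_j a_{ij}^2=N,\qquad |a_{ij}|\le K. \tag{1.1}$$
Let $y_i$ be a uniformly random rearrangement of the $i$th score vector, independently for each $i$. Let $Y$ have rows $y_i^T$, and set $R=YY^T/N$. Spearman's matrix is the case $a_{ij}\propto j-(n+1)/2$, with $K=\sqrt3$.

Write $m=\min(p,N)$ and $\rho=\sqrt{\max(p,N)/m}$. Only the $m$ largest eigenvalues $\lambda_k$ of $R$ can be nonzero. We rescale them, and the Marchenko–Pastur law, as
$$\theta_k=\frac{N\lambda_k-p-N}{\sqrt{pN}},\qquad F_\rho(dx)=\frac{\sqrt{(4-x^2)_+}}{2\pi(1+\rho^{-2}+x/\rho)}\,dx .$$
Our object is
$$\Delta(f)=\sum_{k=1}^m f(\theta_k)-m\int f\,dF_\rho .$$

### 1.2. Motivation and earlier work

Spectral statistics of $R$ give tests of independence that need no moment assumption. Bai and Zhou [3] found the limiting spectral distribution. Bao, Lin, Pan and Zhou [5] proved the CLT and the expansion of the mean for polynomials. Chen and Wang [7] extended the CLT to analytic functions, which is the strongest result known to us. Both papers assume continuous data and $p/n\to c\in(0,\infty)$. The largest eigenvalue was studied in [4], and the limiting distribution under ties in [8].

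For classical ensembles, Johansson [11] conjectured that finiteness of the limiting variance, an $H^{1/2}$ condition, suffices for the CLT. For Wigner matrices, Shcherbina [15] reached $H^{3/2+\varepsilon}$, and Sosoe and Wong [16] reached $H^{1+\varepsilon}$. Landon and Sosoe [12] reached $H^{1/2+\varepsilon}$ in the bulk when the entries have smooth densities. For circular $\beta$-ensembles, Feng, Tian and Wei [9] obtained $W^{1,r}$, $r>1$, from a logarithmic bound on the number variance. None of these results covers ranks, which are discrete and dependent.

### 1.3. Main results

For $f$ absolutely continuous on an interval $I$ and $0<\varepsilon<1/2$, set
$$[f]_{\varepsilon,I}^2=\iint_{I^2}|f'(x)f'(\tilde x)|\log_+\frac1{|x-\tilde x|}\,dx\,d\tilde x+\Big(\int_I|f'(x)|\big(1+|x^2-4|^{-\varepsilon}\big)dx\Big)^2 .$$
This defines a seminorm, since the kernel is nonnegative and positive definite. Call $f:\mathbb R\to\mathbb R$ *admissible* if $[f]_{\varepsilon,I}<\infty$ for some $\varepsilon$ and some compact interval $I$ containing $[-2,2]$ in its interior. By Hölder's inequality, **$f'\in L^r(I)$ for some $r>1$ is sufficient.** Define
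$$\hat f_k=\frac1\pi\int_0^\pi f(2\cos t)\cos kt\,dt,$$
$$\mu(f)=\frac{f(2)+f(-2)}4-\frac{\hat f_0}2-2\hat f_2,\qquad \sigma^2(f)=2\sum_{k\ge2}k\hat f_k^2 .$$

**Theorem 1.1.** *Assume (1.1) and $\min(n,p)\to\infty$. For every admissible $f$,*
$$\Delta(f)\Longrightarrow \mathcal N\big(\mu(f),\sigma^2(f)\big).$$
*The convergence is joint for finitely many functions, with covariance $2\sum_{k\ge2}k\hat f_k\hat h_k$. If $|f|$ is bounded by a polynomial, then also $\mathbb E\Delta(f)\to\mu(f)$.*

The main step is an inequality valid in all dimensions.

**Theorem 1.2.** *For all $n\ge2$, $p\ge1$ and all absolutely continuous $f$ supported in $[-L,L]$,*
$$\mathbb E\,\Delta(f)^2\le C_{K,L,\varepsilon}\,[f]^2_{\varepsilon,\mathbb R}.$$

The two natural endpoint statements are false.

**Proposition 1.3.** *Fix any sequence of models as in Theorem 1.1. Each of $W^{1,1}(\mathbb R)$ and $C(\mathbb R)\cap H^{1/2}(\mathbb R)$ contains an $f$, supported in $[-1,1]$, such that $\Delta(f)$ is not tight under any deterministic centering. In the second case $\sigma^2(f)<\infty$.*

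**Remark 1.4.** With $x=2\cos t$ and $\tilde x=2\cos\tilde t$, integration by parts and Abel summation give
$$\sigma^2(f)+2\hat f_1^2=\frac1{\pi^2}\iint_{[-2,2]^2}f'(x)f'(\tilde x)\log\frac{4\sin^2((t+\tilde t)/2)}{|x-\tilde x|}\,dx\,d\tilde x. \tag{1.2}$$
The Abel means of the kernel are nonnegative and increasing, so (1.2) holds for admissible $f$ and for absolutely continuous monotone $f$. Thus $\sigma(f)\le C[f]_{\varepsilon,I}$. Moreover, an absolutely continuous monotone $f$ that is Lipschitz near $\pm2$ is admissible *if and only if* $\sigma^2(f)<\infty$. We do not settle whether the CLT holds for all $f\in H^s$ with $1/2<s<1$.

**Remark 1.5.** The range of dimensions cannot be enlarged. Indeed, $\Delta(x^2)\ge-4m$ cannot converge to $\mathcal N(-1,4)$ along a subsequence with bounded $m$. The matrix in [5] is $(n/p)R$, and the theorem there is the polynomial case of Theorem 1.1 with $n/p\to c$.

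### 1.4. Methodologies of the proof

We symmetrize the singular values, as in [10], and this lets us treat all ratios together. We then prove a local law that loses only powers of $m\eta$, where $\eta$ is the spectral scale. It uses the descent on moments of [6] and a recursive moment estimate in the style of [13].

Independence within a row is replaced by reflection symmetry: transposing two entries flips the sign of one linear form and fixes its orthogonal complement. This yields a logarithmic covariance bound for the eigenvalue counting function, and hence Theorem 1.2. Finally, we identify the limit through an equation for the characteristic function, as in [14], and extend by density, as in [15].

### 1.5. Organization and notation

Section 2 treats ties and Section 3 collects tools. Sections 4 and 5 prove the local law and Theorem 1.2. Sections 6 and 7 prove Theorem 1.1 and Proposition 1.3.

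We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, $|\cdot|$ for Euclidean and Frobenius norms, and $\mathbb E_i$ for expectation over $y_i$. Constants never depend on $n$, $p$ or the scores, except through $K$. Theorem 1.2 is trivial for bounded $m$, so we assume $m\ge6$.

## 2. Application to independence tests

Given $n$ i.i.d. observations of a $p$-vector, form $R$ from the midranks of each component, centered and scaled as in (1.1).

**Corollary 2.1.** *Suppose that the components are independent and $\min(n,p)\to\infty$. Suppose either that they are continuous, or that $\log p=o(n)$ and all atoms have mass at most $1-2\delta$, with $\delta>0$ fixed. Then $(\Delta(f)-\mu(f))/\sigma(f)\Rightarrow\mathcal N(0,1)$ for every admissible $f$ with $\sigma(f)>0$.*

*Proof.* Conditionally on the unordered samples, the rows are independent uniform rearrangements. If the tie groups of a row have sizes $t_j\le(1-\delta)n$, its centered midranks have sum of squares $(n^3-\sum t_j^3)/12\ge\delta n^3/12$. Then (1.1) holds with $K=\sqrt{3/\delta}$. By the Dvoretzky–Kiefer–Wolfowitz inequality, all rows qualify with probability at least $1-2pe^{-n\delta^2/2}$. Theorem 1.1 holds along every sequence of score arrays, hence uniformly over them, so the conditioning can be removed. ∎

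For example, $f(x)=|x|$ gives $\mu=1-14/(3\pi)$ and $\sigma^2=8/\pi^2$ for every ratio $p/n$.

## 3. Preliminaries and tools

### 3.1. Randomly permuted vectors

Let $\mathcal V=\mathbf 1^\perp\subset\mathbb R^n$, with orthogonal projection $\Pi$. A *matrix on $\mathcal V$* is a complex symmetric $B$ with $B\mathbf 1=0$. Its traceless part is $\mathring B=B-N^{-1}(\operatorname{tr}B)\Pi$. The letter $v$ denotes one of the vectors $v_{ab}=(e_a-e_b)/\sqrt2$, and $B_{vv}=v^TBv$. If $\operatorname{Av}_v$ is the average over $a<b$, then
$$N\operatorname{Av}_v vv^T=\Pi=\mathbb E\,y_iy_i^T .$$
Put $s_k=\sqrt{N\lambda_k/m}$, so that $\theta_k=(s_k^2-1-\rho^2)/\rho$.

**Lemma 3.1.** *Let $y$ be a row, let $A,B$ be matrices on $\mathcal V$, and let $q\ge2$.*

*(i) $\|x^Ty\|_q\le Cq|x|$ for $x\in\mathbb C^n$, and $\|y^TBy-\operatorname{tr}B\|_q\le Cq|B|$.*

*(ii) $\mathbb P(\max_k|s_k-\rho|>C+t)\le2e^{-mt^2/C}$ for $t>0$.*

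*(iii) $\mathbb E(y^T\mathring Ay)(y^T\mathring By)=c_1\operatorname{tr}\mathring A\mathring B+c_2\sum_a\mathring A_{aa}\mathring B_{aa}$, where $|c_1-2|\le C/n$ and $|c_2|\le C$.*

*(iv) Put $\xi_a=y_a^2-N/n$. If the array $S_{abc}$ sums to zero in each index, then $\|\sum S_{abc}\xi_ay_by_c\|_2$ is at most $C$ times*
$$|S|+\Big|\sum_aS_{aa\cdot}\Big|+\Big|\sum_aS_{a\cdot a}\Big|+\Big|\sum_aS_{\cdot aa}\Big|+\Big|\sum_aS_{aaa}\Big|.$$

*Proof.* By [2, Theorem 3.1], a convex 1-Lipschitz function of $y$ deviates from its mean by $t$ with probability at most $2e^{-t^2/C}$. By [1], this gives the tail bound $2\exp(-C^{-1}\min(t^2/|B|^2,t/\|B\|_{\rm op}))$ for centered quadratic forms. Part (i) follows.

By [17, Theorems 5.39 and 5.58], an $M\times m$ matrix with $M\ge m$ has all singular values within $C\sqrt m+t$ of $\sqrt M$, with probability at least $1-2e^{-t^2/C}$, in two cases. Either its rows are independent, isotropic and subgaussian, or its columns are so and have length $\sqrt M$. Applying this to $Y$ or $Y^T$, with $\mathcal V\cong\mathbb R^N$, gives (ii).

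The moments in (iii) and (iv) are bounded and depend only on the pattern of equal indices. By Möbius inversion they equal $\sum_\pi c_\pi\mathbf 1\{\text{indices constant on the blocks of }\pi\}$, where $\pi$ runs over set partitions and $|c_\pi|\le C$. Partitions with a singleton contribute zero. In (iii), only two pairings and the one-block partition remain. The coefficient of a pairing is $\frac14\mathbb E(y_1-y_2)^2(y_3-y_4)^2=1+O(1/n)$, where the subscripts denote coordinates of $y$.

In (iv), expand the square as a sum over two triples of indices. A block inside one triple produces one of the listed contractions. All other blocks meet both triples, and Cauchy–Schwarz bounds the sum over them. ∎

### 3.2. The limiting equation

For $z=E+\mathrm i\eta\in\mathbb C^+$, put
$$d_1=\frac pm,\quad d_2=\frac Nm,\quad w_1=z-\frac{d_2-1}z,\quad w_2=z-\frac{d_1-1}z,\quad w=z-\frac{\rho^2-1}z .$$
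Thus $\{d_1,d_2\}=\{1,\rho^2\}$, and $w_j=w$ when $d_j=1$. Let $g_0\in\mathbb C^+$ solve $g_0^2+wg_0+1=0$, so that $|g_0|<1$. Set
$$g=\frac1m\sum_k\frac z{s_k^2-z^2},\qquad \Lambda=g-g_0,\qquad T=g^2+wg+1=(2g_0+w)\Lambda+\Lambda^2 .$$
Here $g$ is the Stieltjes transform of the empirical law of the $\pm s_k$. By Stieltjes inversion, $g_0$ is the corresponding transform for $F_\rho$. Define also
$$P_j=w_j+g_0,\quad \alpha_j=-\frac1{P_j},\quad u=\rho\alpha_1\alpha_2,\quad \zeta=\frac{z^2-1-\rho^2}\rho,\quad \kappa=|w^2-4|=|2g_0+w|^2 .$$
Direct multiplication gives
$$(w_j+g)(g+w_{3-j}-z)=T-d_j . \tag{3.1}$$
The same identity for $g_0$ says $d_j\alpha_j=P_{3-j}-z$. Hence $z\alpha_j=-1-d_{3-j}u/\rho$, and
$$u+\frac1u=\zeta,\qquad z(2g_0+w)=\rho\Big(\frac1u-u\Big),\qquad \Big|\frac{du}{dz}\Big|=\frac{2|u|}{\sqrt\kappa}. \tag{3.2}$$
Multiplying the two inequalities $\operatorname{Im}\alpha_j>d_{3-j}|\alpha_j|^2\operatorname{Im}\alpha_{3-j}$ shows that $|u|<1$.

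All functions are extended to the lower half-plane by conjugation. A tilde denotes evaluation at a second point $\tilde z=\tilde E+\mathrm i\tilde\eta$. For odd $h$ define
$$h[z,\tilde z]=\frac{\tilde zh(z)-zh(\tilde z)}{z^2-\tilde z^2}=\frac12\Big(\frac{h(z)-h(\tilde z)}{z-\tilde z}-\frac{h(-z)-h(\tilde z)}{-z-\tilde z}\Big),$$
extended by continuity. From $\alpha_2/z=-u/(\rho+d_2u)$ we get
$$\zeta-\tilde\zeta=-\frac{(u-\tilde u)(1-u\tilde u)}{u\tilde u},\qquad P_1[z,\tilde z]=\frac{d_2\alpha_2\tilde\alpha_2}{1-u\tilde u}. \tag{3.3}$$

We work on the domains
$$D_L=\{z:\ E\ge0,\ |z-\rho|\le L,\ |z|\ge(\rho-1)/L,\ \eta\ge1/(Lm)\},$$
with the control parameters
$$\psi=(m\eta)^{-1/2},\qquad k(z)=\min(1,|z-\rho-1|,|z-\rho+1|).$$
On $D_L$ we have $m^{-1/2}\lesssim\psi\lesssim1$ and
$$|w|\lesssim1,\quad |w_{3-j}-z|\lesssim\sqrt{d_j},\quad |P_j|\asymp\sqrt{d_j},\quad |u|\asymp1,\quad \kappa\ge\frac{\rho\,k(z)}{|z|}\gtrsim k(z)\gtrsim\eta . \tag{3.4}$$
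The third relation uses $d_j\alpha_j=P_{3-j}-z$. The last uses $\kappa=|z|^{-2}\prod_{\pm,\pm}|z\pm\rho\pm1|$.

From now on, $X=O(b)$ means that $\|X(z)\|_q\le C_{K,L,q}\,b(z)$ on $D_L$, for all $L$ and $q$. Such bounds multiply, by Hölder's inequality. Our analytic quantities are odd or even, so their bounds also hold at $\bar z$, $-z$ and $-\bar z$. Cauchy's formula on the circle of radius $\eta/2$ then shows that $X=O(b)$ implies $X'=O(b/\eta)$. Every $b$ to which we apply this varies by a bounded factor on such circles.

In particular, if $h=O(\psi)$ is odd and analytic, then
$$h[z^\#,\tilde z]=O\Big(\frac{\psi}{\tilde\eta+|E-\tilde E|}\Big)\qquad(\eta\le\tilde\eta,\ z^\#\in\{z,\bar z\}). \tag{3.5}$$
To see this, use the derivative bound if $\pm z^\#$ is within $\tilde\eta/4$ of $\tilde z$, and the triangle inequality otherwise.

### 3.3. Resolvent identities

Let $H=m^{-1/2}\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}$ act on $\mathbb R^p\oplus\mathcal V$. The diagonal blocks $G_1,G_2$ of $(H-z)^{-1}$ satisfy
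$$m^{-1}\operatorname{tr}G_j=g+w_{3-j}-z,\qquad G_2\tilde G_2=G_2[z,\tilde z].$$
They also satisfy Ward's inequality $|G_jx|^2\le\eta^{-1}\operatorname{Im}x^TG_jx$ for real $x$.

A *coordinate* is a row index or a direction $v$. Deleting it means compressing to its orthogonal complement. Its *pivot* $Q$ is minus the reciprocal of its diagonal resolvent entry. A pivot is analytic with $\operatorname{Im}Q\ge\eta$, so $|Q'|\le\operatorname{Im}Q/\eta$. Consequently
$$|Q(E+\mathrm i\eta)|^{-1}\le t\,|Q(E+\mathrm it\eta)|^{-1}\qquad(t\ge1). \tag{3.6}$$
By Schur's determinant formula, deleting a coordinate adds $Q'/Q$ to the trace of the resolvent. It changes $\operatorname{tr}G_1-\operatorname{tr}G_2$ by $\pm1/z$. Each block trace therefore changes by at most $1/\eta$.

Let $H^{(i)}$ be $H$ with row $i$ deleted, and let $\mathcal G_i$ be the second block of its resolvent. The pivot of row $i$ in $H$, its conditional mean and its fluctuation are
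$$Q_i=z+m^{-1}y_i^T\mathcal G_iy_i,\qquad M_i=z+m^{-1}\operatorname{tr}\mathcal G_i,\qquad Z_i=Q_i-M_i .$$
The trace identities and (3.1) give
$$\delta_i:=M_i-w_1-g=\frac1{2m}\Big(\frac{Q_i'}{Q_i}-\frac1z\Big), \tag{3.7}$$
$$mT=\sum_i\frac{Z_i+\delta_i}{Q_i}=\sum_i\frac{Z_i}{M_i}+\sum_i\Big(\frac{\delta_i}{Q_i}-\frac{Z_i^2}{Q_iM_i}\Big). \tag{3.8}$$
By (3.7), both $2mg+Q_i'/Q_i$ and $g+\gamma_i$ are independent of $y_i$, where
$$\gamma_i=\frac1{2m}\Big(\frac{Q_i'}{Q_i}-\frac{M_i'}{M_i}\Big)=\frac1{2m}\frac{M_i}{Q_i}\Big(\frac{Z_i}{M_i}\Big)'. \tag{3.9}$$

## 4. A local law for all ratios

### 4.1. Bounds on pivots

Let $H^\circ$ be $H$ or any $H^{(l)}$. The quantities of *type 1* are the row pivots of $H^\circ$, the row pivots of $H^\circ$ with one $v$ deleted, and the $M_i$. Those of *type 2* are the pivots of the directions $v$ in $H^\circ$. All of them satisfy (3.6).

**Lemma 4.1.** *We have $g=O(1)$. If $Q$ has type $j$, then $1/Q=O(d_j^{-1/2})$ and $e_Q:=Q-w_j-g=O(\psi)$.*

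*Proof.* Let $\Gamma_q=1+\max_Q\sqrt{d_j}\,\|1/Q\|_q$. The constants $C,C_0,C_1$ below do not depend on $q$.

Choose $j$ with $d_j=1$. Then $g$ is the average of $-1/Q$ over the type $j$ pivots of $H$, and $T$ is the average of $e_Q/Q$. In particular $\|g\|_q\le\Gamma_q$.

By Ward's inequality, every resolvent block under consideration has squared Frobenius norm at most $Cm^2\psi^2(1+|g|)$. Lemma 3.1(i) and the trace comparison therefore give $\|e_Q\|_q\le Cq\psi\Gamma_q$ for type 1.

A type 2 pivot equals $z+c^TAc$. Here $c_i=v^Ty_i/\sqrt m$, and $A$ is the first resolvent block after deleting $v$. Fix a row $i_0$ of $H^\circ$ and write
$$c^TAc-\frac{\operatorname{tr}A}m=\sum_{i\ne l}A_{il}c_ic_l+\sum_i\Big(c_i^2-\frac1m\Big)(A_{ii}-A_{i_0i_0})+A_{i_0i_0}\sum_i\Big(c_i^2-\frac1m\Big).$$
For $v=v_{ab}$, transposing entries $a,b$ of $y_i$ changes the sign of $c_i$ and leaves $A$ unchanged. The first sum is thus conditionally a Rademacher chaos, and its $L^q$ norm is at most $Cq\psi\Gamma_q$.

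In the second sum, $A_{ii}-A_{i_0i_0}$ is $A_{ii}A_{i_0i_0}$ times a difference of two type 1 errors. Since $c_i^2\le C/m$, this sum has norm at most $Cq\psi\Gamma_{3q}^3$. The last sum has independent centered terms, so its $L^{2q}$ norm is at most $C\sqrt{qd_1/m}$.

For both types we conclude that $\|e_Q\|_q\le Cq\psi\Gamma_{3q}^3$. Hence $\|T\|_q\le Cq\psi\Gamma_{6q}^4$. By (3.1),
$$\frac{d_j}Q=\frac TQ-(g+w_{3-j}-z)\Big(1-\frac{e_Q}Q\Big).$$
Together with $|g|\lesssim1+|T|$ and (3.4), this yields
$$\Gamma_q\le C_0(1+q\psi\Gamma_{12q}^5)^2\quad\text{on }D_{L+144}. \tag{4.1}$$

For $\eta\ge1$ we have $|Q|\ge1$. If also $d_j=\rho^2$, Schur's formula and (1.1) give $|Q-z|\le C$, so that $|Q|\gtrsim\rho$. Thus $\Gamma_q\le C_1$ for $\eta\ge1$ and all $q$, and we may take $C_1\ge4C_0$.

Put $c_0=(144C_1)^{-5}$. We claim that $\Gamma_q\le C_1$ whenever $q\psi\le c_0$. The map $(q,\eta)\mapsto(12q,144\eta)$ preserves $q\psi$. If the claim holds at the image, then $\Gamma_{12q}(E+\mathrm i\eta)\le144C_1$ by (3.6), and (4.1) gives $\Gamma_q(E+\mathrm i\eta)\le4C_0$. Downward induction from $\eta\ge1$ proves the claim.

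If $q\psi>c_0$ and $\eta<1$, use (3.6) to compare with the height $\min(1,q^2/(c_0^2m))$. This costs a factor of at most $Lq^2/c_0^2$. ∎

For $B=\mathring{\mathcal G}_i(z)$ it follows that
$$B_{vv},\ B_{aa}=O(\psi/d_2),\qquad |Bv|,\ |Be_a|=O\big((d_2\eta)^{-1/2}\big). \tag{4.2}$$
Indeed, $B_{vv}$ is an average of differences of reciprocals of type 2 pivots, and $|\mathcal G_iv|^2\le\operatorname{Im}Q/(\eta|Q|^2)$ for the pivot $Q$ of $v$ in $H^{(i)}$. For $e_a$, use $B_{aa}=\frac2n\sum_bB_{v_{ab}v_{ab}}$ and $Be_a=\frac{\sqrt2}n\sum_bBv_{ab}$.

### 4.2. The local law

**Proposition 4.2.** *For every $\varepsilon\in(0,1)$, $\Lambda=O(\psi^{2-\varepsilon})$.*

*Proof.* Suppose that $2g+w=O(\vartheta)$, where $\vartheta=\sqrt\kappa+\psi^a$ and $0\le a<2$. This holds for $a=0$. Then $\operatorname{Im}M_i=O(\vartheta)$. Ward's inequality gives $Z_i=O(\psi\sqrt\vartheta)$, and so $\operatorname{Im}Q_i=O(\vartheta)$. Since $1/(m|z|)\lesssim\psi^2\kappa/\rho$ by (3.4), formulas (3.7) and (3.9) give
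$$\delta_i=O(d_1^{-1/2}\psi^2\vartheta),\qquad \gamma_i=O(d_1^{-1/2}\psi^3\sqrt\vartheta). \tag{4.3}$$

Put $b=\psi^2\vartheta$. The last sum in (3.8) is $O(mb)$. Let $T_i$ be $T$ with $g$ replaced by $g+\gamma_i$. It is independent of $y_i$, and
$$T_i-T=\gamma_i(2g+w+\gamma_i)=O(d_1^{-1/2}\psi^3\vartheta^{3/2}).$$
Hence $T_i-T=O(b)$ and $(T_i-T)Z_i/M_i=O(b^2/d_1)$.

Multiply (3.8) by $m^{-1}\bar T|T|^{2q-2}$ and take expectations. Since $\mathbb E[\bar T_i|T_i|^{2q-2}Z_i/M_i]=0$, the norm $t=\|T\|_{2q}$ satisfies
$$t^{2q}\lesssim b\,t^{2q-1}+b^2(t+b)^{2q-2}.$$
Thus $T=O(\psi^2\vartheta)$. As $(2g+w)^2=w^2-4+4T$, our supposition now holds with $1+a/2$ in place of $a$. By iteration, $T=O(\psi^2\sqrt\kappa+\psi^{4-2\varepsilon})$ for every $\varepsilon\in(0,1)$.

Both factors of $T=(g-g_0)(g-1/g_0)$ have modulus at least $|\operatorname{Im}\Lambda|$, and one has modulus at least $\sqrt\kappa/2$. Therefore
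$$|\operatorname{Im}\Lambda|\le\min\big(|T|^{1/2},\,2|T|/\sqrt\kappa\big)=O(\psi^{2-\varepsilon}).$$
The Schwarz integral formula bounds $|\Lambda'(z)|$ by $C/\eta$ times the mean of $|\operatorname{Im}\Lambda|$ on the circle of radius $\eta/2$. So $\Lambda'=O(\psi^{2-\varepsilon}/\eta)$. For $\eta\ge1$ we have $\operatorname{Im}(g-1/g_0)\ge1$, whence $|\Lambda|\le|T|=O(\psi^2)$. Integrating $\Lambda'$ down from $E+\mathrm i$ completes the proof. ∎

### 4.3. A second order expansion

We now know that $Q_i-P_1$, $M_i-P_1$ and $Z_i$ are $O(\psi)$. Put $U_i=\alpha_1Z_i$.

**Proposition 4.3.** *For $\eta\le\tilde\eta$,*
$$p\,\mathbb E_iU_i\tilde U_i=\frac{2(u\tilde u)^2}{1-u\tilde u}+O(\psi/\eta), \tag{4.4}$$
*and the same holds with $\bar z$ in place of $z$. Moreover,*
$$\Big\|m(2g_0+w)\Lambda-\sum_i\frac{Z_i}{M_i}-\frac{u^2-2u^4}{1-u^2}\Big\|_2\lesssim\frac\psi\eta . \tag{4.5}$$

*Proof.* Lemma 3.1(iii) and (4.2) give
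$$m\,\mathbb E_iZ_i\tilde Z_i=2M_i[z,\tilde z]-\frac2{d_2}(M_i-z)(\tilde M_i-\tilde z)+O(\psi^2).$$
Replace $M_i$ by $P_1$ using (3.5), apply (3.3), and multiply by $d_1\alpha_1\tilde\alpha_1$. This proves (4.4).

For (4.5) we use (3.8). Note that $\psi/\eta=m\psi^3$ and $\Lambda^2=O(\psi^3)$. Since $(Q_i-P_1)'=O(\psi/\eta)$,
$$\sum_i\frac{\delta_i}{Q_i}=\frac{d_1(z\alpha_1)'}{2z}+O(m\psi^3)=\frac{u^2}{1-u^2}+O(m\psi^3).$$
Also $\sum_iZ_i^2/(Q_iM_i)=\sum_iU_i^2+O(m\psi^3)$. By (4.4), it remains to bound the sum of $X_i=U_i^2-\mathbb E_iU_i^2=O(\psi^2/d_1)$.

For $l\ne i$, define $X_i^{(l)}$ in the same way after deleting row $l$. The deletion changes $\mathcal G_i$ by a rank one matrix of norm at most $2/\eta$. It therefore changes $Z_i$ by $O(\psi^2)$, and $X_i-X_i^{(l)}=O(\psi^3/d_1)$. Conditional centering gives
$$\mathbb EX_i\bar X_l=\mathbb E\big(X_i-X_i^{(l)}\big)\overline{\big(X_l-X_l^{(i)}\big)} .$$
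Thus $\|\sum_iX_i\|_2^2\lesssim m\psi^4+m^2\psi^6\lesssim m^2\psi^6$. ∎

Taking expectations in (4.5), and using (3.2) and (3.4), we obtain
$$|m\,\mathbb E\Lambda|\lesssim\frac1{k(z)}+\frac\psi{\eta\sqrt\kappa}. \tag{4.6}$$
At $\eta=1$, the Efron–Stein inequality and (4.3) give $\operatorname{Var}(mg)\le\sum_i\|m\gamma_i\|_2^2\lesssim1$. Hence
$$\|m\Lambda(E+\mathrm i)\|_2\lesssim1\qquad(E\ge0,\ |E-\rho|\le L). \tag{4.7}$$

## 5. A logarithmic covariance bound

### 5.1. The contribution of one row

**Lemma 5.1.** *For $z,\tilde z\in D_L$ with $\eta\le\tilde\eta$,*
$$p\,\Big|\mathbb E\Big[\frac{\tilde Z_i}{\tilde M_i}\arg Q_i\Big]\Big|\lesssim\tilde\eta^{-1/2}+\max_{z^\#\in\{z,\bar z\}}\big\|Q_i[z^\#,\tilde z]\big\|_2 .$$

*Proof.* Drop the index $i$, and call a contribution *negligible* if it is at most $C\tilde\eta^{-1/2}$. Put $A=\mathring{\mathcal G}(z)$, $B=\mathring{\mathcal G}(\tilde z)$ and
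$$y_v=v^Ty,\qquad a_v=v^TAy-A_{vv}y_v,\qquad b_v=v^TBy-B_{vv}y_v .$$
By (4.2), $a_v=O((d_2\eta)^{-1/2})$ and $b_v=O((d_2\tilde\eta)^{-1/2})$. We decompose
$$m\tilde Z=y^TBy=N\operatorname{Av}_vB_{vv}y_v^2+N\operatorname{Av}_vy_vb_v . \tag{5.1}$$
In the quantity to be estimated, (5.1) is multiplied by $d_1/\tilde M=O(\sqrt{d_1})$.

The first term of (5.1) is the quadratic form of the traceless matrix $\frac2n\sum_{a<b}B_{v_{ab}v_{ab}}v_{ab}v_{ab}^T$. This matrix has Frobenius norm $O(\sqrt n\,\tilde\psi/d_2)=O(\tilde\eta^{-1/2})$. Since the form is conditionally centered, we may replace $\arg Q$ by $\arg Q-\arg M=O(d_1^{-1/2})$. This term is therefore negligible.

For the second term, use the reflection $y\mapsto y-2y_vv$. It preserves the law of $y$, reverses $y_v$, and fixes $a_v$ and $b_v$. It maps $Q$ to $Q(1-x_v)$, where $x_v=4y_va_v/(mQ)$. Both values lie in $\mathbb C^+$, so
$$|\arg Q-\arg(Q(1-x_v))-\operatorname{Im}x_v|\le C|x_v|^2,$$
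whatever the size of $x_v$. Hence
$$\big|\mathbb E_i[y_vb_v\arg Q]-\tfrac12\mathbb E_i[y_vb_v\operatorname{Im}x_v]\big|\lesssim\mathbb E_i|b_v||x_v|^2 .$$
The right side contributes at most
$$C\sqrt{d_1}\,N(d_2\tilde\eta)^{-1/2}(m^2d_1d_2\eta)^{-1}\lesssim\psi^2\tilde\eta^{-1/2},$$
which is negligible.

Now $d_1/(\tilde MQ)=O(1)$, and conjugating $x_v$ replaces $z$ by $\bar z$. It remains to bound $\|d_2\operatorname{Av}_vy_v^2b_va_v\|_2$, with $A$ evaluated at $z^\#$. By (4.2) and $\tilde\psi\eta^{-1/2}=\psi\tilde\eta^{-1/2}$, we may replace $b_v,a_v$ by $v^TBy,\,v^TAy$ at negligible cost. The vectors $y$, $By$ and $Ay$ each sum to zero, so expansion gives
$$N\operatorname{Av}_vy_v^2(v^TBy)(v^TAy)=\frac Nn\,y^TBAy+\frac{(y^TBy)(y^TAy)}n+\frac12\sum_a\xi_a(By)_a(Ay)_a . \tag{5.2}$$
We must divide this by $m$. Both $Q-z$ and $M-z$ are $O(\sqrt{d_2})$, and therefore $m^{-1}y^TBAy=Q[z^\#,\tilde z]+O(1)$. The second term of (5.2) is $O(m)$.

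For the third term, apply Lemma 3.1(iv) conditionally, with $S_{abc}=B_{ab}A_{ac}-(BA)_{bc}/n$. The subtracted part does not affect the sum, because $\sum_a\xi_a=0$. By (4.2),
$$|S|,\ \Big|\sum_aS_{\cdot aa}\Big|\le\Big(\sum_a|Be_a|^2|Ae_a|^2\Big)^{1/2}=O\Big(\sqrt{\frac m{\eta\tilde\eta}}\Big),\qquad \sum_aS_{aaa}=O(m),$$
$$\Big|\sum_aS_{aa\cdot}\Big|=|A\,(B_{aa})_a|=O\Big(\frac1{\eta\sqrt{\tilde\eta}}\Big),\qquad \Big|\sum_aS_{a\cdot a}\Big|=|B\,(A_{aa})_a|=O\Big(\frac1{\tilde\eta\sqrt\eta}\Big).$$
As $\tilde\eta\ge\eta\gtrsim1/m$, all five quantities are $O(m\tilde\eta^{-1/2})$. ∎

### 5.2. The counting function

Let $J=[\max(\rho-L,(\rho-1)/2),\rho+L]$ and
$$\mathcal C(E)=2m\int_0^1\operatorname{Re}\Lambda(E+\mathrm i\eta)\,d\eta .$$
Up to a smooth function, $\mathcal C(E)/\pi$ is the number of $s_k$ above $E$, minus its Marchenko–Pastur prediction.

**Proposition 5.2.** *For every $\varepsilon\in(0,1/2)$ we can write $\mathcal C=X+X_0$ on $J$, where*
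$$\|X_0(E)\|_2\lesssim k(E)^{-\varepsilon},\qquad |\mathbb EX(E)X(\tilde E)|\lesssim\log_+\frac1{|E-\tilde E|}+k(E)^{-\varepsilon}k(\tilde E)^{-\varepsilon}.$$

*Proof.* Put $\eta_E=\min(1,1/(mk(E)^2))$ and
$$X(E)=2m\int_{\eta_E}^1\operatorname{Re}(\Lambda-\mathbb E\Lambda)(E+\mathrm i\eta)\,d\eta .$$
If $\eta_E<1$, then throughout this integral
$$\psi\le k(E)\lesssim\kappa . \tag{5.3}$$

We first bound the three parts of $X_0$. The inequality $|\arctan(\eta/x)-\eta x/(x^2+\eta^2)|\le C\eta^2/(x^2+\eta^2)$ shows that
$$\Big|\int_0^\eta\operatorname{Re}h(E+\mathrm it)\,dt\Big|\le C\eta\,|h(E+\mathrm i\eta)|$$
for the Stieltjes transform $h$ of any probability measure. So the heights below $1/m$ contribute $O(1)$. By Proposition 4.2, the heights in $[1/m,\eta_E]$ contribute at most $C(m\eta_E)^{\varepsilon/2}\le Ck(E)^{-\varepsilon}$. By (4.6) and (5.3), the mean over $[\eta_E,1]$ is at most $C(1+\log(1/k(E)))$.

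Next write $\mathbb EX(E)X(\tilde E)$ as a double integral over the two heights. By symmetry, it suffices to treat the part in which the height $\tilde\eta$ above $\tilde E$ is the larger. This part equals
$$2\operatorname{Re}\int_{\max(\eta_E,\eta_{\tilde E})}^1\mathbb E[m\tilde\Lambda\Psi]\,d\tilde\eta,\qquad \Psi=2m\int_{\eta_E}^{\tilde\eta}\operatorname{Re}(\Lambda-\mathbb E\Lambda)(E+\mathrm i\eta)\,d\eta .$$
The variable $\Psi$ is centered, and $\|\Psi\|_2\lesssim\tilde\psi^{-1/4}$ by Proposition 4.2. By (3.7),
$$\Psi-\arg Q_i(E+\mathrm i\eta_E)+\arg Q_i(E+\mathrm i\tilde\eta)$$
is independent of $y_i$. Apply (4.5) at $\tilde z$, and then Lemma 5.1. With (5.3) this gives
$$|\mathbb E[m\tilde\Lambda\Psi]|\lesssim\frac{\tilde\psi^{1/4}}{\tilde\eta}+\frac1{\sqrt{\tilde\kappa\tilde\eta}}+\max\frac{\|Q_i[z^\#,\tilde z]\|_2}{\sqrt{\tilde\kappa}} . \tag{5.4}$$
The maximum is over $i$, over $z\in\{E+\mathrm i\eta_E,E+\mathrm i\tilde\eta\}$ and over $z^\#$. The first term has bounded integral. Since $\tilde\kappa\gtrsim\tilde\eta+k(\tilde E)$, the integral of the second is at most $C(1+\log(1/k(\tilde E)))$.

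For the third, put $\ell=|E-\tilde E|$ and split $Q_i=P_1+(Q_i-P_1)$. We have $\psi\le k(E)\le k(\tilde E)+\ell$. By (3.5), the part $Q_i-P_1$ therefore contributes at most $C\tilde\kappa^{-1/2}+C/(\tilde\eta+\ell)$.

By (3.3), the part $P_1$ contributes at most $C\tilde\kappa^{-1/2}/|1-u(z^\#)\tilde u|$. We bound this in two ways. The Schwarz–Pick lemma for $u:\mathbb C^+\to\{|u|<1\}$ and (3.2) give $\tilde\kappa^{-1/2}\lesssim(1-|\tilde u|)/\tilde\eta$. On the other hand, (3.3) gives
$$|1-u(z^\#)\tilde u|\gtrsim|\zeta(z^\#)-\tilde\zeta|\ge\ell(E+\tilde E)/\rho\gtrsim\ell^2 .$$
The contribution of $P_1$ is thus at most $C\min(\tilde\eta^{-1},k(\tilde E)^{-1/2}\ell^{-2})$.

Altogether, the integral of (5.4) is at most $C(1+\log(1/k(\tilde E))+\log_+(1/\ell))$. ∎

### 5.3. Proof of Theorem 1.2

Let $\varphi(s)=f((s^2-1-\rho^2)/\rho)$, and write $\Delta[\varphi]$ for $\Delta(f)$. The function $\varphi$ is even. After enlarging $L$, it vanishes unless $||s|-\rho|\le L$. On this window the map $s\mapsto\theta$ has a bounded Lipschitz constant and sends $\rho\pm1$ to $\pm2$. Hence
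$$\langle\varphi\rangle^2:=\iint_{\mathbb R_+^2}|\varphi'(s)\varphi'(\tilde s)|\log_+\frac1{|s-\tilde s|}\,ds\,d\tilde s+\Big(\int_0^\infty|\varphi'|k^{-\varepsilon}\Big)^2\lesssim[f]^2_{\varepsilon,\mathbb R}.$$

The difference between $\varphi$ and its Poisson integral at height 1 is the convolution of $\varphi'$ with $\pi^{-1}\arctan(1/x)$. Since $\arctan(1/x)=\int_0^1\operatorname{Re}(x-\mathrm i\eta)^{-1}d\eta$, we obtain
$$\Delta[\varphi]=\frac{2m}\pi\int_0^\infty\varphi(E)\operatorname{Im}\Lambda(E+\mathrm i)\,dE+\frac1\pi\int_0^\infty\varphi'(E)\,\mathcal C(E)\,dE .$$
Put $s_0=(\rho-1)/2$. If $\varphi$ is constant on $[0,s_0]$, then (4.7) and Proposition 5.2 give $\|\Delta[\varphi]\|_2\lesssim\langle\varphi\rangle$.

Otherwise $1<\rho\le2L$. Let $\varphi_0(s)=\varphi(\max(|s|,s_0))$. Let $\chi$ be even, equal to 1 on $[0,s_0]$, linear on $[s_0,2s_0]$ and zero beyond. The case already proved applies to both functions, and $\langle\chi\rangle\lesssim s_0^{-\varepsilon}$.

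We have $|\varphi-\varphi_0|\le\chi\int_0^{s_0}|\varphi'|$, and $\chi$ vanishes on the limiting support $[\rho-1,\rho+1]$. Therefore
$$\|\Delta[\varphi-\varphi_0]\|_2\le\|\Delta[\chi]\|_2\int_0^{s_0}|\varphi'|\lesssim\int_0^{s_0}|\varphi'|k^{-\varepsilon},$$
because $k\le2s_0$ on $[0,s_0]$. ∎

## 6. Mean and covariance functions

### 6.1. Rational test functions

Fix a nonreal $\zeta$ and let $r_\zeta(x)=1/(x-\zeta)$. Take $z=\sqrt{1+\rho^2+\rho\zeta}$ with positive real part. Uniformly in $\rho$, we have $|z-\rho|\le1+|\zeta|$, $|\operatorname{Im}z|\asymp1$ and $|z|\asymp\rho$. So $z$ or $\bar z$ lies in a fixed $D_L$.

The number $u$ depends only on $\zeta$. The Poisson kernel gives $\widehat{(r_\zeta)}_k=-u^{k+1}/(1-u^2)$, and consequently
$$\partial_\zeta u^k=k\,\widehat{(r_\zeta)}_k,\qquad \mu(r_\zeta)=\frac{u^3-2u^5}{(1-u^2)^2}. \tag{6.1}$$
Since $\Delta(r_\zeta)=m\rho\Lambda/z$, formulas (3.2) and (4.5) show that
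$$\Big\|\Delta(r_\zeta)-\mu(r_\zeta)-\frac u{1-u^2}\sum_i\frac{Z_i}{M_i}\Big\|_2\lesssim m^{-1/2}. \tag{6.2}$$

Let $f=\sum_jb_jr_{\zeta_j}$ be a finite sum whose terms come in conjugate pairs, and let $\Theta(t)=\mathbb Ee^{\mathrm it\Delta(f)}$. Near the points $\zeta_j$ we have $U_i=O(p^{-1/2})$ and $Z_i/M_i=-U_i+O(1/p)$. By (3.9), there is a real variable $\Delta_i$, independent of $y_i$, such that
$$\Delta(f)=\Delta_i+\sum_jb_j\,\partial_\zeta U_i(\zeta_j)+O(1/p).$$
Expand the exponential around $\Delta_i$. Using $\mathbb E_iZ_i=0$, (4.4) and Cauchy's formula, we get, uniformly for bounded $t$,
$$\sum_i\mathbb E\Big[e^{\mathrm it\Delta(f)}\frac{Z_i}{M_i}(\zeta)\Big]=-2\mathrm it\,\Theta(t)\sum_jb_j\,\partial_{\zeta_j}\sum_{k\ge2}u(\zeta)^ku(\zeta_j)^k+O(m^{-1/2}).$$
Together with (6.1) and (6.2), this gives
$$\Theta'(t)=\big(\mathrm i\mu(f)-t\sigma^2(f)\big)\Theta(t)+O(m^{-1/2}).$$
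As $\Theta(0)=1$, the CLT follows for such $f$.

### 6.2. Proof of Theorem 1.1

By Lemma 3.1(ii), there is $L_0>2$ such that $\max_k|\theta_k|\le L_0$ with probability tending to one. Multiplying a test function by a smooth cutoff equal to 1 on $[-L_0,L_0]$ therefore does not affect its limit law.

First let $f$ have compact support and $[f]_{\varepsilon,\mathbb R}<\infty$. On any compact interval, $f$ can be approximated by polynomials, both uniformly and in the seminorm. Indeed, truncate $f'$ and use dominated convergence, then approximate the truncation in $L^2$. Polynomials are in turn $C^1$ limits of the rational functions of Section 6.1, by Riemann sums in Cauchy's formula.

After a cutoff, Theorem 1.2 controls the approximation error uniformly in $n$ and $p$. The functionals $\mu$ and $\sigma$ are continuous under this approximation, by their definitions and (1.2). So the CLT holds for $f$. The bound on second moments also gives $\mathbb E\Delta(f)\to\mu(f)$.

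Now let $f$ be admissible on $I$. Choose a compactly supported Lipschitz $h\ge0$ that vanishes on $[-2,2]$ and is at least 1 on $[-L_0,L_0]\setminus I$. Then
$$\mathbb E\sum_kh(\theta_k)=\mathbb E\Delta(h)\to\mu(h)=0 .$$
Thus all $\theta_k$ lie in $I$ with probability tending to one. We may therefore replace $f$ by a continuous, compactly supported $f_1$ that equals $f$ on $I$ and is piecewise linear elsewhere.

If $|f|$ is bounded by a polynomial, then $|f-f_1|\le Ch+C|x|^C\mathbf 1_{\{|x|>L_0\}}$. The last display and Lemma 3.1(ii) then give $\mathbb E|\Delta(f-f_1)|\to0$. Joint convergence follows from linearity and the Cramér–Wold device. ∎

## 7. Proof of Proposition 1.3

Let $\mathcal B$ be the Banach space of functions supported in $[-1,1]$ that belong to $W^{1,1}$, or to $C\cap H^{1/2}$. In the second case the norm is $\sup|f|+\|f\|_{H^{1/2}}$. In that case $\sigma^2<\infty$ on $\mathcal B$, because $t\mapsto2\cos t$ is a diffeomorphism near the support.

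Index the models by $\nu$, and let $W_\nu(f)$ be the difference of two independent copies of $\Delta(f)$. If the proposition fails for $\mathcal B$, then $(W_\nu(f))_\nu$ is tight for every $f\in\mathcal B$. The closed sets
$$\Big\{f:\ \sup_\nu\mathbb P(|W_\nu(f)|>j)\le\tfrac14\Big\},\qquad j\ge1,$$
then cover $\mathcal B$. By Baire's theorem, one of them contains a ball. By linearity,
$$\mathbb P\big(|W_\nu(f)|>C\|f\|_{\mathcal B}\big)\le\tfrac12\qquad\text{for all }\nu\text{ and all }f\in\mathcal B. \tag{7.1}$$

For $W^{1,1}$, (7.1) and Theorem 1.1 give $\sigma(h)\le C\int|h'|$ for every smooth $h$ supported in $(-1,1)$. By (1.2), this fails for smooth approximations of an indicator function.

For $C\cap H^{1/2}$, fix such an $h$ and fix $\nu$. The $\theta_k$ take values in a finite set $\Sigma_\nu$. Points have zero $H^{1/2}$ capacity: there are continuous bumps $0\le b\le1$ with $b(0)=1$ whose support and $H^{1/2}$ norm are arbitrarily small. One may take the traces on a line of the usual logarithmic cutoffs in the plane.

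Summing disjoint translates of such bumps, we find $f\in\mathcal B$ with $f=h$ on $\Sigma_\nu$ and $\|f\|_{\mathcal B}\le2\sup|h|$. Since $W_\nu(f)=W_\nu(h)$, (7.1) and Theorem 1.1 give $\sigma(h)\le C\sup|h|$.

Finally take $h(2\cos t)=\chi(t)\cos jt$, with a fixed nonzero smooth $\chi$ supported in $(\pi/3,2\pi/3)$. Then $\sup|h|$ stays bounded while $\sigma^2(h)\asymp j\to\infty$, a contradiction. ∎

## References

1. Adamczak, R. (2015). A note on the Hanson–Wright inequality for random vectors with dependencies. *Electron. Commun. Probab.* **20**. arXiv:1409.8457.
2. Adamczak, R., Chafaï, D. and Wolff, P. (2016). Circular law for random matrices with exchangeable entries. *Random Structures Algorithms* **48**. arXiv:1402.3660.
3. Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. *Statist. Sinica* **18** 425–442.
4. Bao, Z. (2019). Tracy–Widom limit for Spearman's rho. Preprint.
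5. Bao, Z., Lin, L.-C., Pan, G. and Zhou, W. (2015). Spectral statistics of large dimensional Spearman's rank correlation matrix and its application. *Ann. Statist.* **43** 2588–2623.
6. Cacciapuoti, C., Maltsev, A. and Schlein, B. (2015). Bounds for the Stieltjes transform and the density of states of Wigner matrices. *Probab. Theory Related Fields* **163** 1–59.
7. Chen, H. and Wang, C. (2024). Large dimensional Spearman's rank correlation matrices: The central limit theorem and its applications. arXiv:2411.15861.
8. Dörnemann, N., Fleermann, M. and Heiny, J. (2025). Ties, tails and spectra: On rank-based dependency measures in high dimensions. arXiv:2508.14992.
9. Feng, R., Tian, G. and Wei, D. (2023). The Berry–Esseen theorem for circular β-ensemble. *Ann. Appl. Probab.* **33**.
10. Götze, F. and Tikhomirov, A. N. (2014). Rate of convergence of the expected spectral distribution function to the Marchenko–Pastur law. arXiv:1412.6284.
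11. Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. *Duke Math. J.* **91** 151–204.
12. Landon, B. and Sosoe, P. (2022). Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. arXiv:2204.03419.
13. Lee, J. O. and Schnelli, K. (2018). Local law and Tracy–Widom limit for sparse random matrices. *Probab. Theory Related Fields* **171** 543–616.
14. Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. *Ann. Probab.* **37** 1778–1840.
15. Shcherbina, M. (2011). Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. arXiv:1101.3249.
16. Sosoe, P. and Wong, P. (2013). Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices. *Adv. Math.* **249** 37–87.
17. Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing* 210–268. Cambridge Univ. Press.
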